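\documentclass[12pt,openany]{amsbook}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{conclusion}{Conclusion}[chapter]
\newtheorem{remark}{Remark}[chapter]
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf A short computation of the first Chow group\\[2mm]
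of a Hilbert scheme of space curves}\\[10mm]
{\large\sc Abstract}\\[2mm]
{\it Gotzmann's formula for the dimension of $A_1(H_{d,g})\otimes\Q$\\
is proved by induction on the genus.}\\[10mm]
{\Large\bf Introduction}
\end{center}
\medskip

Let $H_{d,g}$ be the Hilbert scheme of all closed subschemes of $\P^3_\C$ with Hilbert polynomial $dn-g+1$, and let $\CC\subset H_{d,g}\times\P^3$ be the universal subscheme. Chow groups are taken with rational coefficients. Put $g(d)=(d-2)^2/4$ and $g_0=(d-1)(d-2)/2$. We give a new proof of the following two theorems of Gotzmann ([G1], Theorems 0.1 and 0.2), in which $d\ge3$ and $g<g_0$.

\begin{theorem}\label{I}
The dimension of $A_1(H_{d,g})$ is $3$ if $g\le g(d)$, and $4$ if $g>g(d)$.
\end{theorem}

\begin{theorem}\label{II}
$\dim A_1(\CC)=\dim A_1(H_{d,g})+1$.
\end{theorem}

The proof rests on two observations. First, embedded and isolated points contribute only two classes to $A_1$. Modulo these classes they may be discarded, and one is left with monomial structures on one or two lines, which a single deformation, applied repeatedly, turns into plane curves. Secondly, if $g>g(d)$, every subscheme has a distinguished plane. The degree with which this plane moves is a linear form on $A_1$, and it detects the fourth class.

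All degrees $d\ge3$ are treated together, and explicit bases are obtained (Theorem \ref{bases}). The corollaries on Picard groups stated in [G1] are not discussed here.

\chapter{Earlier results and tools}

\section{The known proof}

Gotzmann takes generators of $A_1(H_{d,g})$ from four earlier works of his, cited in [G1] as [T1]--[T4]. The bulk of [G1] shows that one of these generators is independent of the others if $g>g(d)$. For this he examines the relations on all Borel-invariant surfaces, which requires a description of the ideals fixed by certain subgroups and long estimates of degrees. His later study of the cone of curves [G2] takes the result as known.

No result of these works is assumed below. Chapter 2 takes the place of Chapters 2--13 of [G1], and Chapters 3--5 take the place of the results imported there from [T1]--[T4].

Several ideas are borrowed. From Gotzmann we take the reduction to invariant curves and their division into types ([G1], 1.1), the use of the tautological line bundles, and the monomial ideals used for even $d$ in Section \ref{suff} ([G1], 14.2.2). Lemma \ref{limits} is a variant of his standard construction ([G1], 9.2). The description of a nested Hilbert scheme as a projectivized ideal sheaf is familiar for points on surfaces [ES], and Lemma \ref{proj} is an elementary relative of results in [V] and [J]. The ideals in Lemma \ref{flatten} are basic double links, as in liaison theory. Finally, it is a known phenomenon that curves with large cohomology contain plane subcurves; see [CCD], [S] and [GP], and for points in $\P^2$ see ([G1], 2.2 and 2.3). The integers $a_i$ in Chapter 2 are the spectrum of the curve, as studied in [S]. We prove the statement we need directly.

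\section{Technical tools}

Besides the elementary theory of Chow groups ([Fu], Chapters 1--3) we use three general results.
\begin{enumerate}
\item[(A)] $H_{d,g}$ is empty for $g>g_0$ ([Ha2], Theorem 3.1).
\item[(B)] $H_{d,g}$ is connected [Ha1].
\item[(C)] Let a connected solvable linear group act on a projective scheme $W$. Then $A_i(W)$ is generated by the invariant subvarieties of dimension $i$. The relations are generated by the divisors of rational eigenfunctions on invariant subvarieties of dimension $i+1$ ([Hi]; [FMSS], Theorem 1).
\end{enumerate}
The statement on relations in (C) is needed only for Theorem \ref{II}.

\section{Notations}

We fix $d\ge3$ and write $H_g=H_{d,g}$ and $S=\C[x,y,z,t]$. A point $X\in H_g$ is identified with its saturated ideal when convenient. It is \emph{pure} if it has no embedded or isolated points. Removing these points from any $X$ gives its \emph{pure part} $X^\circ$, of degree $d$ and genus $\ge g$. We put $L=V(x,y)$ and $L'=V(x,z)$.

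$T$ is the diagonal torus of $GL_4$. Its fixed points in $H_g$ are the monomial ideals, and they are finite in number. $T_z$ and $T_t$ are the subgroups which scale $z$ and $t$, respectively. The Borel group is $B=TU$, where $U$ is generated by the root subgroups
\[
U_1:\ t\mapsto t+\alpha z,\qquad U_2:\ z\mapsto z+\alpha y,\qquad U_3:\ y\mapsto y+\alpha x .
\]

A \emph{family} is a morphism $f:C\to H_g$ from a smooth connected projective curve, and its class is $[f]=f_*[C]$. If $G\simeq\G_a$ or $\G_m$ acts, the orbit map of $X$ extends to a family $\P^1\to H_g$, whose class we denote by $[G\cdot X]$. It is zero if $X$ is fixed.

\begin{remark}\label{closed}
If $W\subset\P^1\times\P^3$ is closed, so is the set of $(\alpha,X)\in\P^1\times H_g$ with $\Supp X\subset W_\alpha$. Indeed, $\P^1\times\CC\to\P^1\times H_g$ is flat, hence open.
\end{remark}

\begin{remark}\label{free}
Let $X$ be pure with support $L$, and let $I$ be its ideal. Then $z$ and $t$ are non-zero divisors on $S/I$. So if $T_t$ fixes $X$, then $I$ is generated in $\C[x,y,z]$. If $T_z$ fixes $X$ as well, then $I$ is generated in $\C[x,y]$.
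\end{remark}

\chapter{Plane subcurves in the case $g>g(d)$}

\section{Existence}

\begin{lemma}\label{plane}
If $g>g(d)$, each $X\in H_g$ contains a plane curve of degree $\ge(d+3)/2$.
\end{lemma}

\begin{proof}
We find a line which contains most of the generic section of $X$ in a pencil of planes, and show that this line sweeps out a plane.

$1^\circ$ Choose coordinates such that $X$ misses $V(z,t)$. Then $\pi=(z:t):X\to\P^1$ is finite, and $\pi_*\cO_X$ is the sum of a torsion sheaf and a bundle $\bigoplus_{i=1}^d\cO(-a_i)$. From $1-g=\chi(\cO_X)\ge\sum(1-a_i)$ we get
\begin{equation}\label{sum}
\textstyle\sum a_i\ge g+d-1>d^2/4 .
\end{equation}
Put $t=1$ and $K=\C(z)$. The generic fibre of $\pi$ is the spectrum of a $d$-dimensional quotient $A$ of $K[x,y]$. The projections $\pi_*\cO_X\to\cO(-a_i)$ give a $K$-basis $\sigma_1,\dots,\sigma_d$ of the $A$-module $A^*=\operatorname{Hom}_K(A,K)$. As $x^ky^l$ is a global section of $(\pi_*\cO_X)(k+l)$,
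\begin{equation}\label{poly}
\sigma_i(x^ky^l)\ \text{ is a polynomial in $z$ of degree }\le k+l-a_i .
\end{equation}
Let $A_{\le n}\subset A$ be the span of the monomials of degree $\le n$. By \eqref{poly}, $\sigma_i$ vanishes on $A_{\le n}$ if $a_i>n$.

$2^\circ$ Let $n_j$ be the number of $i$ with $a_i>j$. By \eqref{sum},
\[
\sum_{j\ge0}n_j>d^2/4\ge\sum_{j\ge0}\max(d-1-2j,\,0).
\]
Hence $n_j\ge\max(d-2j,1)$ for some $j\ge0$. For this $j$ we have $\dim A_{\le j}\le2j$, and there is a $\sigma=\sigma_i$ with $a:=a_i>j$. In particular $a>0$ and $A_{\le j}\ne A$.

The numbers $h_n=\dim A_{\le n}/A_{\le n-1}$ form the Hilbert function of a graded quotient of $K[x,y]$. If $n\ge1$ and $h_n\le1$, the defining ideal is non-zero in degree $n$. Its dimension is then larger in degree $n+1$, so $h_{n+1}\le h_n$. Since $h_0=1$ and $h_0+\dots+h_j\le2j$, we have $h_n\le1$ for some $n$ with $1\le n\le j$. Therefore, if $r>j$ is the last index with $h_r\ne0$,
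\[
h_j=\dots=h_r=1\qquad\text{and}\qquad d\le2j+(r-j)\le2r-1 .
\]

$3^\circ$ As $h_{r-1}=h_r=1$, some non-zero $K$-linear combination of $x$ and $y$ multiplies $A_{\le r-1}$ into itself. Interchanging $x$ and $y$ if necessary, we may take it to be $x-\alpha y$ with $\alpha\in K$. It preserves the one-dimensional space $A_{\le r-1}^\perp=K\tau\subset A^*$. So $\ell\tau=0$ for some
\[
\ell=x-\alpha y-\beta,\qquad \beta\in K .
\]
The space $A/\ell A$ is spanned by $1,y,\dots,y^r$, and $\tau$ vanishes on $1,\dots,y^{r-1}$. Hence $\tau(y^r)\ne0$, and $\tau,y\tau,\dots,y^r\tau$ are linearly independent. They are annihilated by $\ell$, so
\begin{equation}\label{length}
\dim A/\ell A=r+1\ge(d+3)/2 .
\end{equation}
The first $r-j$ of them lie in $A_{\le j}^\perp$, which has dimension $r-j$ and contains $\sigma$. Thus $\ell\sigma=0$.

$4^\circ$ Let $b$ be minimal with $c:=\sigma(y^b)\ne0$. Then $\sigma(x^b)=\alpha^bc$. By \eqref{poly}, $\alpha^b$ is a quotient of two polynomials of degree $\le b-a<b$. The $b$-th power of a non-constant rational function has degree $\ge b$, so $\alpha\in\C$. Now \eqref{poly} shows that $\beta^kc=\sigma((x-\alpha y)^ky^b)$ is a polynomial of degree $\le k+b-a$ for every $k$. Hence $\beta$ is a polynomial of degree $\le1$.

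Thus $\ell$ is the equation of a plane $\Pi\subset\P^3$. By \eqref{length}, the pure part of $X\cap\Pi$ has degree $\ge(d+3)/2$.
\end{proof}

\section{A linear form on the Chow group}

Suppose that $X$ contains plane curves $D$ and $D'$ in two different planes. Then $D\cap D'$ is a subscheme of a line, so $\deg D+\deg D'\le\deg(D\cup D')+1\le d+1$. The plane in Lemma \ref{plane} is therefore unique. Call it $\Pi(X)$.

Consider the triples $(X,\Pi,D)$ in which $D\subset X\cap\Pi$ is a plane curve with $(d+3)/2\le\deg D\le d$. They form a projective scheme, so their image $\widehat H\subset H_g\times(\P^3)^\vee$ is closed. The projection $\widehat H\to H_g$ is proper and bijective. In characteristic zero it identifies the subvarieties of the two schemes and their function fields, so $A_1(\widehat H)\simeq A_1(H_g)$. Pushing forward to $(\P^3)^\vee$ gives

\begin{conclusion}\label{phi}
If $g>g(d)$, there is a linear form $\varphi:A_1(H_g)\to\Q$ whose value on a family $f:C\to H_g$ is the degree of the pull-back of $\cO(1)$ under $C\to(\P^3)^\vee$, $c\mapsto\Pi(f(c))$.\qed
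\end{conclusion}

\chapter{Embedded and isolated points}

\section{Projectivized sheaves}

\begin{lemma}\label{proj}
Let $\cF$ be a coherent sheaf on a projective scheme $W$, with all fibres non-zero, and let $\pi:\P(\cF)\to W$ be the scheme of its rank one quotients. Then $\pi_*:A_1(\P(\cF))\to A_1(W)$ is surjective, and its kernel is spanned by lines in fibres of $\pi$.
\end{lemma}

\begin{proof}
The fibre over the generic point of a subvariety $V\subset W$ is a projective space and has a rational point. So $V$ is the birational image of a subvariety of $\P(\cF)$. For curves $V$ this gives surjectivity. For surfaces $V$ it shows that rational equivalences lift. A class in the kernel is therefore represented by a cycle whose push-forward is zero as a cycle.

Such a cycle is a combination of curves in fibres, which are equivalent to multiples of lines, and of cycles $\zeta$ whose components dominate one curve $V\subset W$, with total degree zero. Pull $\cF$ back to the normalization of $V$ and divide by the torsion. The resulting projective bundle maps to $\pi^{-1}(V)$, isomorphically over the generic point of $V$. So $\zeta$ comes from a cycle on this bundle which has degree zero over the base. By the projective bundle formula it is equivalent to a combination of lines in fibres.
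\end{proof}

\section{Adding one point}\label{nested}

Let $g<g_0$, let $\cI$ be the universal ideal sheaf on $H_{g+1}\times\P^3$, and put $Y=\P(\cI)$. A point of $Y$ consists of $X'\in H_{g+1}$, a point $u\in\P^3$ and a quotient $\cI_{X'}\to\C(u)$. The kernel is the ideal of some $X\in H_g$, and every pair $X'\subset X$ arises in this way. We get morphisms
\[
p:Y\to H_{g+1},\quad(X'\subset X)\mapsto X',\qquad
q:Y\to H_g,\quad(X'\subset X)\mapsto X .
\]
Indeed, on $Y\times\P^3$ the pull-back of $\cI$ maps onto the sheaf $\cO_Y(1)$ placed on the graph of $Y\to\P^3$. The kernel defines a subscheme whose structure sheaf is an extension of two $Y$-flat sheaves, and this gives $q$. The closed set $q(Y)$ consists of the schemes which are not pure.

\begin{lemma}\label{kernel}
One has $A_0(H_{g+1})=\Q$. The map $p_*:A_1(Y)\to A_1(H_{g+1})$ is surjective, and its kernel is spanned by two curves:
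\begin{enumerate}
\item[(0)] any one line in a fibre of $Y\to H_{g+1}\times\P^3$;
\item[(1)] the curve of pairs $X'\subset X'\cup\{u\}$, where $X'$ is fixed and $u$ runs through a line disjoint from $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines in fibres are parametrized by the projective scheme $N$ of rank two quotients of $\cI$. The ideal of $X'$ needs at least two generators at $u$ exactly when $u\in X'$. So $N$ maps onto the universal subscheme over $H_{g+1}$, and the fibres are Grassmannians. The universal subscheme is connected: by flatness and (B) each connected component maps onto $H_{g+1}$, and the fibre over a $B$-fixed point has support $L$. Hence $N$ is connected.

$T$ has finitely many fixed points on $N$. For at such a point $X'$ is monomial and $u$ is a coordinate point, and the minimal monomial generators of $\cI_{X'}$ at $u$ have distinct weights. Choose $\G_m\subset T$ with the same fixed points. On each irreducible component of $N$, all points of some dense open subset have the same limit under $\G_m$, so they are rationally equivalent. The points of a dense open subset generate $A_0$ of the component. As $N$ is connected, $A_0(N)=\Q$.

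It follows that all lines in fibres have the same class in $A_1(Y)$, and that $A_0(H_{g+1})=\Q$. Hence $A_1(H_{g+1}\times\P^3)=A_1(H_{g+1})\oplus\Q$, the second summand being spanned by $\{X'\}\times(\text{line})$. Now apply Lemma \ref{proj}.
\end{proof}

\begin{definition}
$Z_0,Z_1\in A_1(H_g)$ are the images under $q_*$ of the curves (0) and (1). We put $\Ab_g=A_1(H_g)/\langle Z_0,Z_1\rangle$ for $g<g_0$, and $\Ab_{g_0}=A_1(H_{g_0})$.
\end{definition}

\begin{proposition}\label{forget}
There are linear maps $\iota:\Ab_{g+1}\to\Ab_g$ with the following property. If $f:C\to H_g$ and $f':C\to H_{g+k}$ are families with $f'(c)\subset f(c)$ for almost all $c$, then $[f]=\iota^k[f']$ in $\Ab_g$.
\end{proposition}

\begin{proof}
By Lemma \ref{kernel} there is a unique map $\iota:A_1(H_{g+1})\to\Ab_g$ with $\iota p_*=q_*$. If $g+1<g_0$, we must show that it kills the classes $Z_0,Z_1$ of $H_{g+1}$. Each of them is represented by a family $X'_c$ whose members contain a fixed $X''\in H_{g+2}$ and avoid a fixed point $u$. The two families
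\[
X'_c\subset X'_c\cup\{u\}\qquad\text{and}\qquad X''\cup\{u\}\subset X'_c\cup\{u\}
\]
in $Y$ have the same image under $q$, and $p$ contracts the second. Hence $\iota[X'_c]=0$.

Now let $f,f'$ be given. At the generic point of $C$ the quotient of the two ideal sheaves has finite length. After a finite extension of $\C(C)$ it has a filtration with one-dimensional quotients. Passing to the corresponding cover of $C$ multiplies both classes by the same positive integer. The steps of the filtration then give morphisms from $C$ to the $k$ successive schemes $Y$, and we apply $\iota p_*=q_*$ to each.
\end{proof}

\chapter{Relations between orbits}

From now on $g$ is fixed. All subschemes considered have degree $d$ and some genus $g'\ge g$, and \emph{the class of a family in $H_{g'}$ is mapped to $\Ab_g$ by $\iota^{g'-g}$}. Equality in $\Ab_g$ is written $\equiv$. By Proposition \ref{forget},
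\begin{equation}\label{pure}
[G\cdot X]\equiv[G\cdot X^\circ]
\end{equation}
for every one-parameter subgroup $G$ of $GL_4$.

\section{Two general lemmas}

\begin{lemma}\label{limits}
Let $G$ be $U_2$ or $U_3$. Let $X\in H_{g'}$, and let $X_0,X_\infty$ be the two limits of its orbit under $T_t$. Then $[G\cdot X_0]-[G\cdot X_\infty]$ is a linear combination of classes $[T_t\cdot X']$, where $(\infty,X')$ lies in the closure of
\[
\{(\alpha,\alpha\lambda X)\mid\alpha\in G,\ \lambda\in T_t\}\subset\P^1\times H_{g'} .
\]
\end{lemma}

\begin{proof}
The map $(\alpha,\lambda)\mapsto\alpha\lambda X$ extends to a morphism $\A^1\times\P^1\to H_{g'}$. Let $\Sigma$ be the normalization of the closure of its graph in $\P^1\times\P^1\times H_{g'}$. As $T_t$ commutes with $G$, it acts on $\Sigma$, fixing the function $\alpha$ and scaling the function $\lambda$. The divisor of $\lambda$ on $\Sigma$ is the closure of $\A^1\times0$, minus the closure of $\A^1\times\infty$, plus a combination of components $F$ of the fibre $\alpha=\infty$.

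Let $v$ be the valuation of such an $F$. Then $\lambda^{v(\alpha)}\alpha^{-v(\lambda)}$ restricts to a non-zero rational function on $F$, of weight $v(\alpha)\ne0$. So $T_t$ acts non-trivially on $F$, and $F$ is the closure of an orbit. Push the divisor forward to $H_{g'}$.
\end{proof}

\begin{lemma}\label{zero}
Let $X$ have support $L$. If $X$ is fixed by one of the groups $T_z,T_t$, then the class of its orbit under the other is $\equiv0$.
\end{lemma}

\begin{proof}
By symmetry and \eqref{pure} we may assume that $X\in H_{g'}$ is pure and fixed by $T_t$. By Remark \ref{free} its ideal is generated by an ideal $J\subset\C[x,y,z]$, and $\C[x,y,z]/J$ is a finite torsion-free, hence free, graded $\C[z]$-module. Freeness is preserved by the base change $z\mapsto uz+vt$. So this substitution in $J$ defines a morphism $\psi:\A^2\to H_{g'}$, which is equivariant for the group $GL_2$ of the variables $z,t$.

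As a rational map on $\P^2$, $\psi$ has finitely many points of indeterminacy. Since $GL_2$ is transitive on the line at infinity, it has none. Now $[T_z\cdot X]$ is the push-forward of the line $v=0$, hence also of the line at infinity.

Let $X_\infty$ be the value of $\psi$ where these two lines meet. It has support $L$ and is fixed by $T_z$ and $T_t$. By Remark \ref{free}, $X_\infty^\circ$ is fixed by $GL_2$. Thus all schemes over the line at infinity contain the same scheme $X_\infty^\circ$, and this family has class $\equiv0$ by Proposition \ref{forget}.
\end{proof}

\section{Deformation of monomial ideals}

Let $M$ be a pure monomial ideal with support in $L\cup L'$. Its primary components are generated by monomials in $x,y$ and in $x,z$, respectively. So $M+(x)=(x,f)$ for a monomial $f$ in $y,z$. We put
\[
a(M)=\min\{a\mid x^a\in M\},\qquad b(M)=\deg f .
\]
If $a(M)=1$, then $M$ is the plane curve $(x,f)$. If the support is $L$, then $b(M)=\min\{b\mid y^b\in M\}$.

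\begin{lemma}\label{flatten}
Suppose $2\le a(M)\le b(M)$. There is a scheme $X$ with the same support as $M$ whose limits under $T_t$ have the following properties: $X_0=M$, and $M'=X_\infty^\circ$ is a monomial ideal with the same support and with
\[
a(M')<a(M),\qquad b(M')\ge b(M).
\]
If the support is $L$, then $X$ is fixed by $T_z$.
\end{lemma}

\begin{proof}
Write $a=a(M)$, $b=b(M)$ and $J=M:x$, so that $M=xJ+(f)$. Put
\[
I_s=xJ+(f+s\,x^{a-1}t^{b-a+1}),\qquad s\in\C .
\]
The last generator lies in $J$ and is not divisible by $x$. Hence $I_s:x=J$. Also $I_s+(x)=(x,f)$. So the Hilbert function of $I_s$ does not depend on $s$. As $x^a\in I_s$, the support is that of $V(x,f)$.

Let $X=V(I_1)$. Its orbit under $T_t$ consists of the $V(I_s)$ with $s\ne0$, and $X_0=M$. The whole torus $T$ acts on this orbit by scaling $s$, so $X_\infty$ is monomial. The scheme $X_\infty$ contains $V(x,f)$ and has the same support, which gives $b(M')\ge b$. Its ideal contains $x^{a-1}t^{b-a+1}$, and $t$ is a non-zero divisor on $S/M'$. Thus $x^{a-1}\in M'$. If the support is $L$, the generators of $I_1$ do not involve $z$.
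\end{proof}

\section{Monomial ideals supported on a line}

\begin{definition}
$Z_2,Z_3\in A_1(H_g)$ are the classes of the following families of plane curves of degree $d$, each enlarged by $g_0-g$ fixed points outside $V(x)$. For $Z_2$ take a pencil of curves in the plane $V(x)$. For $Z_3$ take the orbit of $(y,x^d)$ under $U_3$.
\end{definition}

By Proposition \ref{forget}, the added points do not affect the classes in $\Ab_g$.

\begin{proposition}\label{line}
Let $M$ be a pure monomial ideal with support $L$. Then
\[
[U_3\cdot M]\equiv0\ \text{ if }a(M)\le b(M),\qquad
[U_3\cdot M]\equiv Z_3\ \text{ if }a(M)\ge b(M).
\]
\end{proposition}

\begin{proof}
If $2\le a(M)\le b(M)$, apply Lemma \ref{limits} with $G=U_3$ to the scheme $X$ of Lemma \ref{flatten}. All translates $\alpha\lambda X$ have support $L$ and are fixed by $T_z$, so the same holds for the schemes $X'$. Lemma \ref{zero} and \eqref{pure} give $[U_3\cdot M]\equiv[U_3\cdot M']$. Repeating this, we arrive at $(x,y^d)$, which is fixed by $U_3$.

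If $a(M)\ge b(M)$, use Lemma \ref{flatten} with $x$ and $y$ interchanged, but keep the group $U_3$. Again $X$ has support $L$ and is fixed by $T_z$, so the same argument applies. This time it ends at $(y,x^d)$.
\end{proof}

\chapter{$B$-invariant 1-cycles}

\section{Curves with pure general member}

\begin{lemma}\label{types}
Let $C\subset H_{g'}$ be an irreducible $B$-invariant curve whose general member is pure. Then $C$ is the closure of an orbit of one of the following kinds:
\begin{enumerate}
\item[(i)] $T_z\cdot X$, where $X$ has support $L$ and is fixed by $T_t$;
\item[(ii)] $U_3\cdot M$, where $M$ is pure and monomial with support $L$;
\item[(iii)] $U_2\cdot M$, where $M$ is pure and monomial, $L'\subset\Supp M\subset L\cup L'$, and $a(M)\le b(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1st case: $U$ acts trivially on $C$.} Choose a pure $X\in C$ which is not monomial, and let $I$ be its ideal. The support is $L$, the only $U$-invariant curve in $\P^3$. The ideal $I$ is stable under $z\,\partial/\partial t$, and $z$ is a non-zero divisor on $S/I$. So $I$ is stable under $\partial/\partial t$, and $T_t$ fixes $X$. Suppose that $T_z$ fixes $X$ too. Then $I$ is generated in $\C[x,y]$. It is stable under $x\,\partial/\partial y$, which has a single Jordan block on each $\C[x,y]_n$, so it is monomial. This contradiction shows that (i) holds.

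\emph{2nd case: $U$ acts non-trivially.} The normalization of $C$ is $\P^1$, and $B$ acts on it by affine maps. Choose the coordinate so that $T$ acts by multiplication with a character $\chi$. The group $U$ acts by translations. Hence its commutator subgroup acts trivially, and so does every root subgroup whose root is not $\chi$. Thus $C$ is the closure of $U_i\cdot M$ for one $i\in\{1,2,3\}$, where $M$ is pure, monomial, and fixed by the five other root subgroups of $U$.

The only coordinate lines invariant under the commutator subgroup are $L$ and $L'$. So $M$ has support in $L\cup L'$ and is generated in $\C[x,y,z]$. This excludes $i=1$. If $i=3$, then $M$ is fixed by $U_2$, so its support is $L$. If $i=2$, then $M$ is not generated in $\C[x,y]$, so its support contains $L'$. In this case $M$ is stable under $x\,\partial/\partial y$ and $x\,\partial/\partial z$. Applying these to $f$ gives $x^{b(M)}\in M$.
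\end{proof}

\section{Generators}

\begin{proposition}\label{gen}
{\rm(a)} The class in $\Ab_g$ of any family of schemes with support $L$ is a multiple of $Z_3$.

{\rm(b)} The class in $\Ab_g$ of any family is a linear combination of $Z_2$ and $Z_3$.
\end{proposition}

\begin{proof}
We prove first (a) and then (b), each by descending induction on the genus $g'$ of the members, $g\le g'\le g_0$. The schemes with support $L$ form a closed $B$-invariant subset of $H_{g'}$. Applying (C) to this subset or to $H_{g'}$, we need only consider an irreducible $B$-invariant curve $C$.

If the general member of $C$ is not pure, then $g'<g_0$ by (A), and $C$ is the image under $q$ of a curve in $Y$. Up to a non-zero factor, its class is that of the corresponding family in $H_{g'+1}$. This family has support $L$ if $C$ has, so the induction hypothesis applies.

Otherwise we use Lemma \ref{types}. In case (i) the class is $\equiv0$ by Lemma \ref{zero}. In case (ii) it is a multiple of $Z_3$ by Proposition \ref{line}. Case (iii) does not occur in (a), which is thus proved for all $g'$.

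It remains to treat $[U_2\cdot M]$, where $M$ is pure and monomial with support in $L\cup L'$ and $a(M)\le b(M)$. If $a(M)\ge2$, apply Lemma \ref{limits} with $G=U_2$ to the scheme $X$ of Lemma \ref{flatten}. The support of $\alpha\lambda X$ lies in $L\cup V(x,z+\alpha y)$, and the second line tends to $L$ as $\alpha\to\infty$. By Remark \ref{closed} the schemes $X'$ have support $L$. So by (a) and \eqref{pure}, the class of $[U_2\cdot M]-[U_2\cdot M']$ is a multiple of $Z_3$. Repeating this, we reach $a(M)=1$. The family then lies in the projective space of curves of degree $d$ in $V(x)$, and its class is a multiple of $Z_2$.
\end{proof}

\begin{conclusion}\label{four}
For $g<g_0$, the classes $Z_0,Z_1,Z_2,Z_3$ generate $A_1(H_g)$.\qed
\end{conclusion}

\chapter{Proof of Theorems \ref{I} and \ref{II}}

In this chapter $g<g_0$. We decide when $Z_3$ depends on the other three generators.

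\section{Three independent classes}\label{three}

For $n\gg0$ let $\cF_n$ be the vector bundle with fibres $H^0(\cO_X(n))$, on $H_g$ or on $H_{g+1}$. On the scheme $Y$ of Section \ref{nested} there is an exact sequence
\[
0\to\cO_Y(1)\otimes\cO_{\P^3}(n)\to q^*\cF_n\to p^*\cF_n\to0 .
\]
So the tautological line bundle $\det\cF_n$ has degree $1$ on $Z_0$ and degree $n$ on $Z_1$. On the pencil defining $Z_2$, the bundle $\cF_n$ is the quotient of a trivial bundle by $\cO(-1)\otimes\C[y,z,t]_{n-d}$, and has degree $\binom{n-d+2}{2}$. These three polynomials in $n$ are linearly independent. Hence so are $Z_0,Z_1,Z_2$.

\section{The case $g>g(d)$}

Along the families defining $Z_0$ and $Z_1$ the pure part is constant, and along the one defining $Z_2$ the plane $\Pi(X)$ is $V(x)$. So the form $\varphi$ of Conclusion \ref{phi} vanishes on $Z_0,Z_1,Z_2$. Along the family defining $Z_3$ the plane is $V(y+\alpha x)$, so $\varphi(Z_3)=1$.

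\begin{conclusion}\label{nec}
If $g>g(d)$, then $Z_3\notin\langle Z_0,Z_1,Z_2\rangle$.\qed
\end{conclusion}

\section{The case $g\le g(d)$}\label{suff}

Let $J\subset\C[x,y]$ be a homogeneous ideal whose quotient has a basis of degrees $e_1,\dots,e_d$. The scheme $V(J)\subset\P^3$ has Hilbert polynomial $\sum(n-e_i+1)$, hence genus $1-d+\sum e_i$. For all ideals in this section the $e_i$ are the first $d$ terms of the sequence $0,1,1,2,2,3,3,\dots$. Their sum is $\lfloor d^2/4\rfloor$, so the genus is $\lfloor g(d)\rfloor\ge g$, and Proposition \ref{line} applies.

\emph{1st case: $d=2k-1$.} The ideal $M=(xy,x^k,y^k)$ has $a(M)=b(M)$. Both formulas of Proposition \ref{line} hold, so $Z_3\equiv0$.

\emph{2nd case: $d=2k$, $k\ge2$.} Consider the ideals
\[
(x\ell,\,h)+(x,y)^{k+1},\qquad
0\ne\ell\in\C[x,y]_1,\quad0\ne h\in\C[x,y]_k/x\ell\,\C[x,y]_{k-2}.
\]
They have constant Hilbert function and are parametrized by a $\P^1$-bundle over the projective line of the forms $\ell$. The orbits under $U_3$ of
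\[
M_1=(xy,x^{k+1},y^k)\qquad\text{and}\qquad M_2=(xy,x^k,y^{k+1})
\]
give two sections of this bundle. The orbit of $M_3=(x^2,y^k)$ gives the fibre over $\ell=x$. Two sections differ, up to rational equivalence, by a multiple of a fibre. By Proposition \ref{line} the three classes are $\equiv Z_3$, $0$ and $0$, respectively. Again $Z_3\equiv0$.

\begin{conclusion}\label{suf}
If $g\le g(d)$, then $Z_3\in\langle Z_0,Z_1\rangle$.\qed
\end{conclusion}

\section{Summary}

Section \ref{three} and Conclusions \ref{four}, \ref{nec} and \ref{suf} give Theorem \ref{I} in the following form.

\begin{theorem}\label{bases}
Let $d\ge3$ and $g<g_0$. If $g\le g(d)$, then $Z_0,Z_1,Z_2$ is a basis of $A_1(H_{d,g})$. If $g>g(d)$, then $Z_0,Z_1,Z_2,Z_3$ is a basis.\qed
\end{theorem}

In particular, a class is determined by its degrees on the bundles $\det\cF_n$ together with, if $g>g(d)$, its value under $\varphi$.

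\section{The universal curve}

\begin{proof}[Proof of Theorem \ref{II}]
Let $o=(0:0:0:1)$, and let $F=\{X\in H_g\mid o\in X\}$ be the fibre of $\CC\to\P^3$ over $o$. It is $B$-invariant. Let $\Gamma\subset U$ be the three-dimensional vector group of substitutions $t\mapsto t+\ell(x,y,z)$.

Suppose $X\notin F$. Its stabilizer in $\Gamma$ is a linear subspace. Each $\ell$ in it vanishes on $\Supp X$, because the orbit of a point with $\ell\ne0$ under $\C\ell$ has $o$ in its closure. Two independent forms $\ell$ would force $\Supp X$ to be a line through $o$. Hence $\dim\Gamma\cdot X\ge2$.

So all $B$-invariant points and curves of $H_g$ lie in $F$. A $B$-invariant surface not contained in $F$ has a dense $\Gamma$-orbit, and its eigenfunctions are constant. By (C), the map $A_i(F)\to A_i(H_g)$ is an isomorphism for $i=0,1$. In particular $A_0(F)=\Q$ by Lemma \ref{kernel}.

The morphism $\CC\to\P^3$ is $GL_4$-equivariant, so over each standard cell $\A^k$ of $\P^3$ it is the product $F\times\A^k$. The localization sequence gives
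\[
\dim A_1(\CC)\le\dim A_1(F)+\dim A_0(F)=\dim A_1(H_g)+1 .
\]
On the other hand, $A_1(\CC)\to A_1(H_g)\oplus A_1(\P^3)$ is surjective, because $A_1(F)$ maps onto $A_1(H_g)\oplus0$ and some curve in $\CC$ maps onto a line. So equality holds.
\end{proof}

\end{document}
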